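\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}[section]
  \newtheorem{theorem}[proposition]{Theorem}
  \newtheorem{lemma}[proposition]{Lemma}
  \newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
  \newtheorem{remark}[proposition]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\is}[2]{\left\langle#1\,\vline\,#2\right\rangle}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
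\newcommand{\sN}{\mathsf{N}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\DeclareMathOperator{\B}{\mathsf{B}}
\DeclareMathOperator{\Dom}{\mathsf{D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Idem}{Idem}
\newcommand{\Idemn}{\Idem_{\mathrm{nor}}}

\numberwithin{equation}{section}

\begin{document}

\title[Coideals with finite dimensional summands]{Coideals with Finite Dimensional Summands and Normal Idempotent States on a Locally Compact Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{idempotent state, locally compact quantum group, coideal, open quantum subgroup}

\subjclass[2020]{Primary: 46L67, Secondary: 43A05, 46L10}

\begin{abstract}
We prove that a left coideal of an arbitrary locally compact quantum group comes from a normal idempotent state if and only if both the coideal and its codual have a non-zero finite dimensional direct summand. Neither integrability nor invariance under the scaling group is assumed. This strengthens the duality for normal idempotent states of Kasprzak and So{\l}tan and removes compactness from their characterization of such states by finite dimensional summands. We also ask whether a finite dimensional summand of one coideal already makes its codual integrable. This is true for coideals preserved by the scaling group, which gives a criterion for openness of a closed quantum subgroup, and false in general.
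\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem going back to Kawada and It\^o \cite{KI}, the idempotent probability measures on a locally compact group are the Haar measures of its compact subgroups. Such a measure is absolutely continuous exactly when the subgroup is open. A quantum group can have more idempotent states than compact subgroups (\cite{Pal}), but each idempotent state $\omega$ on a locally compact quantum group $\GG$ still determines a left coideal $\sN_\omega\subset\Linf(\GG)$, which plays the role of the coset space. The coideals obtained in this way are those which are integrable and preserved by the scaling group (\cite{KK,FK}, see also \cite{SaSk}).

Kasprzak and So{\l}tan \cite{KS} investigated the \emph{normal} idempotent states, which they regard as open compact quasi-subgroups. They proved that $\omega$ is normal if and only if the codual $\dd{\sN_\omega}\subset\Linf(\hh{\GG})$ is integrable, and that the codual then comes from a normal idempotent state on $\hh{\GG}$ (\cite[Theorems 4.12 and 4.13]{KS}). For \emph{compact} $\GG$ they showed that $\omega$ is normal if and only if $\sN_\omega$ has a finite dimensional direct summand, and that every finite dimensional coideal comes from a normal idempotent state (\cite[Corollary 4.18 and Theorem 4.20]{KS}).

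Our main result, Theorem \ref{main}, says that for every locally compact quantum group $\GG$ and every left coideal $\sN\subset\Linf(\GG)$
\[
\left(\begin{array}{c}
\sN=\sN_\omega\text{ for a normal}\\ \text{idempotent state }\omega
\end{array}\right)
\;\Longleftrightarrow\;
\left(\begin{array}{c}
\sN\text{ and }\dd{\sN}\text{ both have a non-zero}\\ \text{finite dimensional direct summand}
\end{array}\right).
\]
The right hand side concerns only the isomorphism types of two von Neumann algebras. Integrability and invariance under the scaling group, which are built into the left hand side, are conclusions of the theorem.

The closest earlier results, apart from \cite{KS}, are the following. De Commer, Kasprzak, Skalski and So{\l}tan proved that a compact quantum group cannot act ergodically on an infinite dimensional algebra with a finite dimensional summand (\cite[Theorem 3.4]{dCKSS}). Kasprzak showed that the codual of any integrable coideal has a one dimensional summand, and he described the coideals having a one dimensional summand \emph{preserved by the scaling group} (\cite[Sections 1 and 5]{Ka}). Liu, Wang and Wu proved that group-like projections \emph{of finite Haar weight} are preserved by the scaling group (\cite[Proposition 4.2]{LWW}). In view of these results one might try to obtain our theorem from the statement that a finite dimensional summand of $\sN$ makes $\dd{\sN}$ integrable. That statement is false (Theorem \ref{example}), and our proof uses the two summands together.

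We work in the setting of \cite{KV,KVvN} with the conventions of \cite{KS}. Thus $\psi$ is the right Haar measure, $\eta$ is its GNS map into $\sH=\Ltwo(\GG)$, $\nabla$ is its modular operator, and hats indicate objects of $\hh{\GG}$. Scalar products are linear on the right, $\omega_{\zeta,\xi}=\is{\zeta}{\,\cdot\,\xi}$ and $\omega_\zeta=\omega_{\zeta,\zeta}$. Commutants are taken in $\B(\sH)$. The unitary $\ww\in\Linf(\hh{\GG})\vtens\Linf(\GG)$ satisfies
\begin{equation}\label{W}
\begin{split}
\ww\bigl(\eta(x)\tens\eta(y)\bigr)&=(\eta\tens\eta)\bigl(\Delta(x)(\I\tens y)\bigr),\\
(\id\tens\mu)(\ww)\,\eta(x)&=\eta\bigl((\id\tens\mu)\Delta(x)\bigr)
\end{split}
\end{equation}
for $x,y\in\Dom(\eta)$ and $\mu\in\Linf(\GG)_*$. We have $\Delta(x)=\ww(x\tens\I)\ww^*$ and $\hh{\Delta}^{\mathrm{op}}(y)=\ww^*(\I\tens y)\ww$. Invariance of $\psi$ holds in a strong form (\cite[Proposition 3.1]{KVvN}): if $\sA$ is a von Neumann algebra and $X\in\Linf(\GG)\vtens\sA$ is positive, then in the extended positive part
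\begin{equation}\label{strong}
(\psi\tens\id\tens\id)(\Delta\tens\id)(X)=\I\tens(\psi\tens\id)(X).
\end{equation}
The scaling group $\tau$ and the modular groups $\sigma^\psi$, $\sigma^\varphi$ of the right and left Haar measures commute with one another and (\cite[Section 1]{KVvN})
\begin{equation}\label{comm}
\Delta\circ\sigma^\psi_t=(\sigma^\psi_t\tens\tau_{-t})\circ\Delta,\qquad
\Delta\circ\tau_t=(\tau_t\tens\tau_t)\circ\Delta=(\sigma^\varphi_t\tens\sigma^\psi_{-t})\circ\Delta.
\end{equation}
The modular element $\delta$ and the scaling constant $\nu$ satisfy $\Delta(\delta)=\delta\tens\delta$, $\tau_t(\delta)=\delta$, $\sigma^\psi_t(\delta)=\nu^t\delta$, $\sigma^\varphi_t=\Ad\delta^{-it}\circ\sigma^\psi_t$ and $\psi\circ\tau_t=\psi\circ\sigma^\varphi_t=\nu^{-t}\psi$. The scaling constant of $\hh{\GG}$ is $\nu^{-1}$. Statement numbers in references follow the arXiv versions where these are listed.

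Section \ref{Coid} collects what we need about coideals and shows how to produce elements of $\sN$ from a finite dimensional summand of $\dd{\sN}$. Section \ref{Integr} contains the key step: summands on both sides force integrability. In Section \ref{Open} we construct the idempotent state and prove the main theorem. Section \ref{OneSide} deals with a summand on one side only.

\section{Coideals, coduals and finite atoms}\label{Coid}

A von Neumann subalgebra $\sN\subset\Linf(\GG)$ is a \emph{left coideal} if $\Delta(\sN)\subset\Linf(\GG)\vtens\sN$. It is \emph{integrable} if $\psi$ is semifinite on $\sN$, and its \emph{codual} is $\dd{\sN}=\sN'\cap\Linf(\hh{\GG})$. We write $\Idem(\GG)$ for the set of idempotent states on $\mathrm{C}_0^{\mathrm{u}}(\GG)$ and $\Idemn(\GG)$ for those which lie in $\Linf(\GG)_*$. The following facts are known.

\begin{enumerate}[\indent(C1)]
\item $\dd{\sN}$ is a left coideal in $\Linf(\hh{\GG})$ and $\dd{\dd{\sN}}=\sN$ (\cite[Theorem 3.9]{embed}). As $\tau$ and $\hh{\tau}$ are implemented by the same unitary group, $\sN$ is $\tau$-invariant if and only if $\dd{\sN}$ is $\hh{\tau}$-invariant.
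\item If $x\in\Linf(\GG)$ and $\Delta(x)\in\Linf(\GG)\vtens\sN$, then $x\in\sN$ (apply \cite[Theorem 2.3]{FK} to the real and imaginary parts of $x$).
\item $\sN$ is integrable as soon as it contains a non-zero positive element on which $\psi$ is finite (\cite[Proposition 3.3]{KaKhSo}).
\item If $\sN$ is integrable, then the projection $P_\sN$ onto the closure of $\eta\bigl(\sN\cap\Dom(\eta)\bigr)$ is a minimal and central projection of $\dd{\sN}$, and $\hh{\Delta}(y)(\I\tens P_\sN)=y\tens P_\sN$ for $y\in\dd{\sN}$ (\cite[Proposition 1.5 and Corollary 1.6]{Ka}).
\item Each $\omega\in\Idem(\GG)$ defines a normal conditional expectation $E_\omega$ onto an integrable $\tau$-invariant left coideal $\sN_\omega$, and all such coideals arise in this way. With $P_\omega=P_{\sN_\omega}$ we have $\Delta\circ E_\omega=(\id\tens E_\omega)\circ\Delta$ and $\eta(E_\omega(x))=P_\omega\eta(x)$ for $x\in\Dom(\eta)$. Moreover $\dd{\sN_\omega}$ is the smallest left coideal containing $P_\omega$ (\cite[Theorem 4.2]{KK}, \cite[Section 3]{FK}).
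\item There is a bijection $\omega\mapsto\dd{\omega}$ from $\Idemn(\GG)$ onto $\Idemn(\hh{\GG})$ such that $\dd{\sN_\omega}=\sN_{\dd{\omega}}$, $\dd{\omega}(P_\omega)=1$ and $P_{\dd{\omega}}=(\dd{\omega}\tens\id)(\ww)$ (\cite[Theorem 4.12]{KS} and its proof).
\end{enumerate}

By a \emph{finite atom} of a von Neumann algebra $\sA$ we mean a non-zero central projection $z$ such that $z\sA$ is a full matrix algebra. Having a finite atom is the same as having a non-zero finite dimensional direct summand. If $z$ is a finite atom of an integrable coideal $\sN$, then $z\sN\subset\Dom(\eta)$, because $\sN\cap\Dom(\eta)$ is a $\sigma$-weakly dense left ideal of $\sN$.

From now on $\sN$ is a left coideal in $\Linf(\GG)$ and $\sM=\dd{\sN}$. For $y\in\B(\sH)$ put
\[
\alpha(y)=\ww(y\tens\I)\ww^*.
\]

\begin{lemma}\label{alpha}
We have $\alpha(\sM')\subset\B(\sH)\vtens\sN$.
\end{lemma}

\begin{proof}
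Let $e\in\sN'$. Since $\I\tens e$ commutes with $\Delta(\sN)$, the element $\ww^*(\I\tens e)\ww$ of $\Linf(\hh{\GG})\vtens\B(\sH)$ commutes with $\sN\tens\I$, so it lies in $\sM\vtens\B(\sH)$. It therefore commutes with $y\tens\I$ for $y\in\sM'$, which means that $\I\tens e$ commutes with $\alpha(y)$.
\end{proof}

For a normal semifinite weight $\chi$ on $\Linf(\GG)$ let $D_\chi$ be its modular operator relative to $\psi$, i.e.~the corresponding spatial derivative (\cite{Connes}, \cite[\S7]{Stratila}). It is positive and self-adjoint, and
\begin{equation}\label{spatial}
\chi(aa^*)=\|D_\chi^{1/2}\eta(a)\|^2,\qquad a\in\Dom(\eta).
\end{equation}
Here and below $\|A\xi\|=+\infty$ if $\xi\notin\Dom(A)$. The vectors $\eta(a)$ for which \eqref{spatial} is finite are dense in $\sH$, and $D_\chi^{it}=[D\chi:D\psi]_t\nabla^{it}$ if $\chi$ is faithful. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, with the value $+\infty$ allowed. The formula $\Tr_\chi(TT^*)=\|D_\chi^{1/2}T\|_2^2$ defines a normal weight $\Tr_\chi$ on $\B(\sH)$.

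For $\zeta,\xi\in\sH$ define $T_{\zeta,\xi}\in\B(\sH)$ by $T_{\zeta,\xi}v=(\id\tens\omega_{\zeta,v})(\ww)\xi$. Then
\[
T_{\zeta,\xi}T_{\zeta,\xi}^*=(\id\tens\omega_\zeta)\alpha\bigl(|\xi\rangle\langle\xi|\bigr).
\]
Let $x\in\Dom(\eta)$, let $(v_k)$ be an orthonormal basis of $\sH$ and put $a_k=(\id\tens\omega_{\zeta,v_k})\Delta(x)$. We have $\sum_ka_ka_k^*=(\id\tens\omega_\zeta)\Delta(xx^*)$, and $\eta(a_k)=T_{\zeta,\eta(x)}v_k$ by \eqref{W}. So \eqref{spatial} gives
\begin{equation}\label{HS}
\chi\bigl((\id\tens\omega_\zeta)\Delta(xx^*)\bigr)=\|D_\chi^{1/2}T_{\zeta,\eta(x)}\|_2^2.
\end{equation}
For $\chi=\psi$ this is a form of Woronowicz's manageability of $\ww$ (\cite{Wor}).

\begin{lemma}\label{b}
Let $x_1,\dotsc,x_m\in\Dom(\eta)$ be such that $\eta(x_1),\dotsc,\eta(x_m)$ is an orthonormal basis of an $\sM$-invariant subspace of $\sH$. Then $b=\sum_ix_ix_i^*$ belongs to $\sN$.
\end{lemma}

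\begin{proof}
The projection $f$ onto this subspace lies in $\sM'$. By \eqref{HS}, for positive $\chi\in\Linf(\GG)_*$ we have
\[
(\chi\tens\omega_\zeta)\Delta(b)=\Tr_\chi\bigl((\id\tens\omega_\zeta)\alpha(f)\bigr).
\]
By Lemma \ref{alpha} the right hand side does not change when $\zeta$ is replaced by $u\zeta$ with $u\in\sN'$ unitary. Hence $\Delta(b)\in\Linf(\GG)\vtens\sN$, and (C2) applies.
\end{proof}

\begin{lemma}\label{flow}
Let $(U_t)_{t\in\RR}$ be a strongly continuous unitary group on $\sH$.
\begin{enumerate}[\indent\rm(1)]
\item\label{flow1} If $(U_t)$ normalizes a von Neumann algebra $\sA\subset\B(\sH)$ and $w$ is a finite atom of $\sA$, then $U_t$ commutes with $w$, and on $w\sH$ we have $U_t=v^{it}h^{it}$. Here $v$ is a positive invertible element of $w\sA$ and $h$ is a positive non-singular operator affiliated with $w\sA'$.
\item\label{flow2} Suppose in addition that $\sA=\sM$ and that $U_t\eta(x)=\eta(\gamma_t(x))$ for $x\in\Dom(\eta)$, where $\gamma$ is a $\sigma$-weakly continuous group of isometries of $\Linf(\GG)$ preserving $\Dom(\eta)$. Then there is a non-zero finite dimensional $\sM$-invariant subspace $F\subset w\sH\cap\eta(\Dom(\eta))$ which lies in the spectral subspace of $h$ for some interval $[c^{-1},c]$.
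\end{enumerate}
\end{lemma}

\begin{proof}
Ad \eqref{flow1}. The projection $U_twU_t^*$ is a finite atom of $\sA$, so it is either equal or orthogonal to $w$. By continuity it equals $w$. A continuous one-parameter automorphism group of the matrix algebra $w\sA$ has the form $\Ad v^{it}$. Then $v$ commutes with $U_t$, and $h^{it}=v^{-it}U_tw$ is a unitary group in $w\sA'$.

Ad \eqref{flow2}. By duality (\cite[Section 1]{KVvN}) the elements $x=(\mu\tens\id)(\ww)$, $\mu\in\Linf(\hh{\GG})_*$, which belong to $\Dom(\eta)$ have dense image under $\eta$. Choose one with $\xi=w\eta(x)\neq0$. For $y\in\Linf(\hh{\GG})$ put $x_y=(\mu\tens\id)\bigl(\ww(y\tens\I)\bigr)$. If $y=(\id\tens\mu')(\ww)$, then $x_y=(\id\tens\mu')\Delta(x)$, so $x_y\in\Dom(\eta)$ and $\eta(x_y)=y\eta(x)$ by \eqref{W}. Such $y$ are $\sigma$-weakly dense and the graph of $\eta$ is closed for the $\sigma$-weak and weak topologies, so the same holds for all $y\in\Linf(\hh{\GG})$. In particular $\sM\xi\subset\eta(\Dom(\eta))$.

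Choose $k\in L^1(\RR)$ with compactly supported Fourier transform such that $\xi'=\int k(t)h^{it}\xi\,dt$ is non-zero, and let $F=\sM\xi'$. This space is finite dimensional and $\sM$-invariant. It lies in a spectral subspace of $h$ of the required kind, because $\xi'$ does and $h$ commutes with $\sM$. Finally, let $v=\sum_jc_jp_j$ be the spectral decomposition of $v$. Given $y\in\sM$, write $p_jy\xi=\eta(a_j)$. Since $\eta$ is closed,
\[
y\xi'=\sum_j\int k(t)c_j^{-it}U_t\eta(a_j)\,dt=\eta\Bigl(\sum_j\int k(t)c_j^{-it}\gamma_t(a_j)\,dt\Bigr).\qedhere
\]
\end{proof}

\section{Finite atoms and integrability}\label{Integr}

In the first two subsections we assume that $\nu=1$, so that $\delta$ is affiliated with the centralizer of $\psi$. The general case will be reduced to this one.

\subsection{A weight between the two Haar measures}

For a Borel function $r\geq0$ on $\RR$ let $\psi_r=\psi\bigl(r(\log\delta)\,\cdot\,\bigr)$ be the Pedersen--Takesaki weight (\cite[Section 4]{PT}). The map $r\mapsto\psi_r$ is additive and preserves increasing limits, and $\psi_{|k|^2}(x)=\psi\bigl(k(\log\delta)^*x\,k(\log\delta)\bigr)$ for bounded $k$. We put
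\[
\theta=\psi(\delta^{-1/2}\,\cdot\,),\qquad D=D_\theta.
\]
The weight $\theta$ is normal, semifinite and faithful, and $D^{it}=\delta^{-it/2}\nabla^{it}$. It is essential that the next formula holds also when one of its sides is infinite.

\begin{lemma}\label{theta}
For all positive $x\in\Linf(\GG)$ and all $\zeta\in\sH$ we have, with $0\cdot\infty=0$,
\[
\theta\bigl((\id\tens\omega_\zeta)\Delta(x)\bigr)=\theta(x)\,\|\delta^{1/4}\zeta\|^2.
\]
\end{lemma}

\begin{proof}
Let $k$ be a real smooth compactly supported function on $\RR$. Write $k(a)=\int p(t)q(t)e^{iat}dt$ with $p,q\in\Ltwo(\RR)$. Define a bounded operator $Z\colon\Ltwo(\RR,\sH)\to\sH$ and a vector $\Omega\in\Ltwo(\RR,\sH)=\sH\tens\Ltwo(\RR)$ by
\[
Z\Xi=\int p(t)\,x^{1/2}\delta^{it}\,\Xi(t)\,dt,\qquad\Omega(t)=q(t)\delta^{-it}\zeta.
\]
Then $X=Z^*Z\in\Linf(\GG)\vtens\B(\Ltwo(\RR))$, and we evaluate both sides of \eqref{strong} on $\omega_\Omega$.

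Since $\Delta(\delta^{it})=\delta^{it}\tens\delta^{it}$, we have
\[
(\Delta\tens\id)(Z)(\xi\tens\Omega)=\Delta(x^{1/2})\bigl(k(\log\delta)\xi\tens\zeta\bigr),\qquad\xi\in\sH.
\]
So the left hand side of \eqref{strong} gives $\psi_{k^2}\bigl((\id\tens\omega_\zeta)\Delta(x)\bigr)$.

Next expand $\Omega=\sum_je_j\tens\Omega_j$ in an orthonormal basis $(e_j)$ of $\sH$. We have $Z(\xi\tens\Omega_j)=x^{1/2}k_j(\log\delta)\xi$, where $k_j(a)=\is{e_j}{k(a-\log\delta)\zeta}$. So the right hand side of \eqref{strong} gives $\sum_j\psi_{|k_j|^2}(x)$. Thus
\[
\psi_{k^2}\bigl((\id\tens\omega_\zeta)\Delta(x)\bigr)=\psi_r(x),\qquad\text{where }r(a)=\|k(a-\log\delta)\zeta\|^2.
\]
Now let $k(a)^2$ increase to $e^{-a/2}$. Then $r(a)$ increases to $e^{-a/2}\|\delta^{1/4}\zeta\|^2$. This finishes the proof if $\zeta\in\Dom(\delta^{1/4})$. Otherwise $\min\{r(a),Ce^{-a/2}\}$ increases to $Ce^{-a/2}$ for every $C>0$, so $\psi_r(x)$ tends to $+\infty$ unless $x=0$.
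\end{proof}

Combining Lemma \ref{theta} with \eqref{HS} we obtain the following equality in $[0,+\infty]$:
\begin{equation}\label{key}
\|D^{1/2}T_{\zeta,\eta(x)}\|_2^2=\theta(xx^*)\,\|\delta^{1/4}\zeta\|^2,\qquad x\in\Dom(\eta),\ \zeta\in\sH.
\end{equation}

\subsection{Translations}

The scaling group need not preserve $\sN$. The reason for using $\theta$ instead of $\psi$ is that $D$ can be expressed through translations, and left translations preserve every left coideal. This is related to the analytic form of Radford's formula (\cite{VDRad}). Put
\[
\lambda_t=\sigma^\psi_t\circ\tau_t,\qquad\rho_t=\sigma^\varphi_t\circ\tau_{-t}.
\]
These automorphisms preserve $\psi$ and $\delta$, and \eqref{comm} gives
\begin{equation}\label{transl}
\Delta\circ\lambda_t=(\lambda_t\tens\id)\circ\Delta,\qquad(\rho_t\tens\lambda_{-t})\circ\Delta=\Delta.
\end{equation}
Define unitary groups on $\sH$ by
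\[
V_t\eta(x)=\eta\bigl(\lambda_t(x)\bigr),\qquad U_t\eta(x)=\eta\bigl(\lambda_t(x)\delta^{-it}\bigr),\qquad x\in\Dom(\eta).
\]

\begin{lemma}\label{cov}
The group $(V_t)$ normalizes $\sN$, the group $(U_t)$ normalizes $\sM$, and
\[
(D^{2it}\tens V_{-t})\,\alpha(y)\,(D^{2it}\tens V_{-t})^*=\alpha(U_tyU_t^*),\qquad y\in\B(\sH).
\]
\end{lemma}

\begin{proof}
Both $V_t$ and $U_t$ implement $\lambda_t$ on $\Linf(\GG)$, and $\lambda_t(\sN)=\sN$ by \eqref{transl} and (C2). For $x,x'\in\Dom(\eta)$ we have
\begin{equation}\label{aux}
\Delta\bigl(\lambda_t(x)\bigr)(\delta^{-it}\tens x')=\Delta\bigl(\lambda_t(x)\delta^{-it}\bigr)(\I\tens\delta^{it}x').
\end{equation}
Together with \eqref{W} and \eqref{transl} this shows that $(U_t\tens\I)\ww(U_t^*\tens\I)=\ww(\I\tens\delta^{it})$. Hence $U_t$ normalizes $\Linf(\hh{\GG})$, and so it normalizes $\sM=\sN'\cap\Linf(\hh{\GG})$.

Since $\lambda_t\circ\rho_t=\Ad\delta^{-it}\circ\sigma^\psi_{2t}$, we have
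\[
D^{2it}\eta(x)=\eta\bigl(\delta^{-it}\sigma^\psi_{2t}(x)\bigr)=\eta\bigl(\lambda_t(\rho_t(x))\delta^{-it}\bigr).
\]
Using \eqref{W}, \eqref{transl} and \eqref{aux} once more we get
\[
\begin{split}
(D^{2it}\tens V_{-t})\ww\bigl(\eta(x)\tens\eta(x')\bigr)
&=(\eta\tens\eta)\bigl(\Delta(\lambda_t(x))(\delta^{-it}\tens\lambda_{-t}(x'))\bigr)\\
&=\ww\bigl(U_t\eta(x)\tens\delta^{it}V_{-t}\eta(x')\bigr).
\end{split}
\]
Thus $(D^{2it}\tens V_{-t})\ww=\ww(U_t\tens\delta^{it}V_{-t})$, and the formula follows.
\end{proof}

\subsection{Atoms on both sides}

We now allow an arbitrary scaling constant.

\begin{theorem}\label{two}
If both $\sN$ and $\dd{\sN}$ have a finite atom, then $\sN$ is integrable.
\end{theorem}

The idea is that the two atoms cut a partial isometry $\Theta$ out of $\ww$, and the range of $\Theta$ has a basis of approximate eigenvectors of $D\tens\I$. For such an operator, a small perturbation in norm cannot make an infinite weighted Hilbert--Schmidt norm finite.

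\begin{proof}[Proof of Theorem \ref{two}]
Let $z\in\sN$ and $w\in\sM$ be finite atoms.

\emph{Step 1: reduction to $\nu=1$.} The quantum group $\GG\times\hh{\GG}$ has scaling constant $\nu\nu^{-1}=1$. Its left coideal $\sN\vtens\sM$ has codual
\[
(\sN'\vtens\sM')\cap\bigl(\Linf(\hh{\GG})\vtens\Linf(\GG)\bigr)=\sM\vtens\sN,
\]
and these algebras have finite atoms $z\tens w$ and $w\tens z$. If the theorem holds for $\GG\times\hh{\GG}$, then $\psi(z)\hh{\psi}(w)<+\infty$, so $\sN$ is integrable by (C3). We may therefore assume that $\nu=1$.

\emph{Step 2: the partial isometry.} By Lemmas \ref{cov} and \ref{flow}\eqref{flow1} there is a positive invertible $u\in z\sN$ with $\Ad V_{-t}=\Ad u^{it}$ on $z\sN$. Apply Lemma \ref{flow} also to $(U_t)$, $\sM$ and $w$, obtaining $h$, $F$ and $c$. Let $f\in w\sM'$ be the projection onto $F$, and let $e\in z\sN'$ be the projection onto some non-zero finite dimensional $\sN$-invariant subspace of $z\sH$. By Lemma \ref{alpha} the operator $\Pi=(\I\tens e)\alpha(f)$ is a projection. Put
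\[
\Theta=(\I\tens e)\ww(f\tens\I)=\Pi\ww.
\]
We claim that there are a constant $C$, numbers $s_k>0$ and an orthonormal basis $(\xi_k)$ of the range of $\Pi$ such that
\begin{equation}\label{loc}
\xi_k\text{ lies in the spectral subspace of }D^{1/2}\tens\I\text{ for }[s_k,Cs_k].
\end{equation}

By Lemma \ref{alpha} the formula $\alpha_z(y)=\alpha(y)(\I\tens z)$ defines a normal $*$-homomorphism $\sM'\to\B(\sH)\vtens z\sN$. Consider the operator $A=D^2\tens u$ on $\sH\tens z\sH$. By Lemma \ref{cov},
\[
A^{it}\alpha_z(y)A^{-it}=\alpha_z(U_tyU_t^*)=\alpha_z(h^{it}yh^{-it}),\qquad y\in w\sM'.
\]
In particular $A^{it}$ commutes with $\alpha_z(w)$ and with all $\alpha_z(h^{is})$. So on the range $\sK$ of $\alpha_z(w)$ there is a positive non-singular operator $g$ with
\[
g^{it}=A^{it}\alpha_z(h^{-it}).
\]
These unitaries commute with $\alpha_z(w\sM')$. They also commute with $\I\tens e$, since they belong to $\B(\sH)\vtens z\sN$. Hence $g$ commutes with $\Pi=(\I\tens e)\alpha_z(f)$, and the range of $\Pi$ has an orthonormal basis $(\xi_k)$ such that $\xi_k$ lies in the spectral subspace of $g$ for an interval $[t_k,2t_k]$.

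By the choice of $F$, each $\xi_k$ also lies in the spectral subspace of $\alpha_z(h)$ for $[c^{-1},c]$. On $\sK$ the operator $A$ is the product of the strongly commuting operators $g$ and $\alpha_z(h)$, so $\xi_k$ lies in the spectral subspace of $A$ for $[t_k/c,2ct_k]$. Finally, on $\sH\tens z\sH$ the operator $D^2\tens\I$ is the product of $A$ and the bounded invertible operator $\I\tens u^{-1}$, which commutes with $A$. This proves \eqref{loc}.

\emph{Step 3: perturbation.} Let $\zeta_1,\dotsc,\zeta_n$ and $\eta(x_1),\dotsc,\eta(x_m)$ be orthonormal bases of $e\sH$ and $F$. For $\zeta_j'\in\sH$ and $x_i'\in\Dom(\eta)$ put
\[
e'=\sum_j|\zeta_j\rangle\langle\zeta_j'|,\qquad f'=\sum_i|\eta(x_i')\rangle\langle\eta(x_i)|,\qquad\Theta'=(\I\tens e')\ww(f'\tens\I).
\]
The operator $\Theta'$ vanishes on $F^\perp\tens\sH$ and maps $\eta(x_i)\tens v$ to $\sum_jT_{\zeta_j',\eta(x_i')}v\tens\zeta_j$. So \eqref{key} gives
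\begin{equation}\label{norm}
\|(D^{1/2}\tens\I)\Theta'\|_2^2=\Bigl(\sum_i\theta\bigl(x_i'(x_i')^*\bigr)\Bigr)\Bigl(\sum_j\|\delta^{1/4}\zeta_j'\|^2\Bigr).
\end{equation}
By density we can choose $\zeta_j'$ and $x_i'$ so that \eqref{norm} is finite and $\|\Theta'-\Theta\|\leq\frac12$.

The vectors $v_k=\ww^*\xi_k$ are orthonormal and $\Theta v_k=\xi_k$. Therefore $\|\Theta'v_k-\xi_k\|\leq\frac12$. By \eqref{loc} the component of $\Theta'v_k$ in the spectral subspace of $D^{1/2}\tens\I$ for $[s_k,+\infty)$ has norm at least $\frac12$. Hence $\|(D^{1/2}\tens\I)\Theta'v_k\|\geq s_k/2$, and
\[
\|(D^{1/2}\tens\I)\Theta\|_2^2=\sum_k\|(D^{1/2}\tens\I)\xi_k\|^2\leq C^2\sum_ks_k^2\leq4C^2\|(D^{1/2}\tens\I)\Theta'\|_2^2<+\infty.
\]
Now apply \eqref{norm} with $\zeta_j'=\zeta_j$ and $x_i'=x_i$, that is, to $\Theta$ itself. Since $\delta$ is non-singular, we find that $b=\sum_ix_ix_i^*$ satisfies $\theta(b)<+\infty$.

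\emph{Step 4: from $\theta$ to $\psi$.} We have $b\neq0$, so $0<\theta(b)<+\infty$, and $b\in\sN$ by Lemma \ref{b}. Hence $(\id\tens\omega_\zeta)\Delta(b)$ does not change when $\zeta$ is moved by a unitary from $\sN'$. By Lemma \ref{theta} neither does $\|\delta^{1/4}\zeta\|$, and so $\delta$ is affiliated with $\sN$. Let $q_l\in\sN$ be the spectral projection of $\delta$ for $[l^{-1},l]$. For large $l$ the positive element $q_lbq_l\in\sN$ is non-zero, and $\psi(q_lbq_l)\leq l^{1/2}\theta(b)<+\infty$. By (C3) the coideal $\sN$ is integrable.
\end{proof}

\section{Open compact quasi-subgroups}\label{Open}

It remains to construct an idempotent state. We find it by the method of Ces\`aro means, familiar from the construction of Haar states (\cite{VDHaar}), inside a finite dimensional semigroup of normal states on $\hh{\GG}$.

\begin{theorem}\label{semigroup}
If $\sN$ is integrable and has a finite atom, then $\sN=\sN_\omega$ for some $\omega\in\Idemn(\GG)$.
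\end{theorem}

\begin{proof}
Let $z$ be a finite atom of $\sN$ and let $L=\eta(z\sN)$, a non-zero finite dimensional subspace of $\sH$. Let $\mathcal{S}$ be the set of states on $\Linf(\hh{\GG})$ of the form $\Tr(d\,\cdot\,)$, where $d$ is a density operator supported in $L$. It is a compact convex subset of a finite dimensional subspace of $\Linf(\hh{\GG})_*$.

For $a,a'\in z\sN$ we have $\Delta(a)(\I\tens a')\in\Linf(\GG)\tens z\sN$, so $\ww(L\tens L)\subset\sH\tens L$ by \eqref{W}. The convolution of the states with densities $d'$ and $d$ has density $(\Tr\tens\id)\bigl(\ww(d\tens d')\ww^*\bigr)$, which is therefore supported in $L$ again. So $\mathcal{S}$ is closed under convolution.

Let $\mu\in\mathcal{S}$ be given by the normalized projection onto $L$, and let $\kappa\in\mathcal{S}$ be a limit point of the sequence $\frac1n\sum_{k=1}^n\mu^{*k}$. Then $\mu*\kappa=\kappa$, and consequently $\kappa*\kappa=\kappa$. By (C6) we have $\kappa=\dd{\omega}$ for some $\omega\in\Idemn(\GG)$. We will show that $\sN_\omega=\sN$.

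For $a,a'\in z\sN$ the element
\[
(\omega_{\eta(a'),\eta(a)}\tens\id)(\ww)=(\psi\tens\id)\bigl(((a')^*\tens\I)\Delta(a)\bigr)
\]
belongs to $\sN$. Thus $P_\kappa=(\kappa\tens\id)(\ww)\in\sN$. By (C5) for $\hh{\GG}$, the coideal $\sN_\omega=\dd{\sN_\kappa}$ is the smallest one containing $P_\kappa$, so $\sN_\omega\subset\sN$.

Since $\kappa(P_\omega)=1$, property (C4) gives
\[
1=(\mu*\kappa)(P_\omega)=(\mu\tens\kappa)\bigl(\hh{\Delta}(P_\omega)(\I\tens P_\omega)\bigr)=\mu(P_\omega).
\]
Hence $L\subset P_\omega\sH$, and by (C5) this means that $z\sN\subset\sN_\omega$.

Now let $x\in\sN$ and put $y=x-E_\omega(x)\in\sN$. For $\chi\in\Linf(\GG)_*$ the element $y_\chi=(\chi\tens\id)\Delta(y)$ lies in $\sN$, and $E_\omega(y_\chi)=0$. Both $z$ and $y_\chi z$ belong to $\sN_\omega$, so
\[
y_\chi z=E_\omega(y_\chi z)=E_\omega(y_\chi)z=0.
\]
Thus $\Delta(y)(\I\tens z)=0$. Taking a unit vector $\zeta\in z\sH$ and using \eqref{strong} we get
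\[
\psi(y^*y)=\psi\bigl((\id\tens\omega_\zeta)\Delta(y^*y)\bigr)=0.
\]
Therefore $y=0$ and $x\in\sN_\omega$.
\end{proof}

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group and $\sN\subset\Linf(\GG)$ a left coideal. The following are equivalent:
\begin{enumerate}[\indent\rm(1)]
\item\label{m1} $\sN=\sN_\omega$ for some $\omega\in\Idemn(\GG)$,
\item\label{m2} $\dd{\sN}=\sN_\kappa$ for some $\kappa\in\Idemn(\hh{\GG})$,
\item\label{m3} both $\sN$ and $\dd{\sN}$ are integrable,
\item\label{m4} both $\sN$ and $\dd{\sN}$ have a non-zero finite dimensional direct summand,
\item\label{m5} $\sN$ is integrable and has a non-zero finite dimensional direct summand.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of \eqref{m1} and \eqref{m2} is the duality (C6) of Kasprzak and So{\l}tan, and together these conditions imply \eqref{m3} by (C5). Applying (C4) to $\sN$ and to $\dd{\sN}$ gives \eqref{m3}$\Rightarrow$\eqref{m4}. The implication \eqref{m4}$\Rightarrow$\eqref{m5} is Theorem \ref{two}, and \eqref{m5}$\Rightarrow$\eqref{m1} is Theorem \ref{semigroup}.
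\end{proof}

In particular, a coideal satisfying \eqref{m4} is preserved by the scaling group and is the range of a $\psi$-preserving conditional expectation. Since $\sN_\omega$ is always integrable and determines $\omega$, we also obtain \cite[Corollary 4.18]{KS} without the assumption of compactness.

\begin{corollary}
An idempotent state $\omega$ on a locally compact quantum group is normal if and only if $\sN_\omega$ has a non-zero finite dimensional direct summand.
\end{corollary}

\begin{remark}
Condition \eqref{m4} cannot be imposed on one side only, and the summand on the other side cannot be replaced by a type I factor. For $\GG=\mathrm{SL}_2(\RR)$ the coideal $\sN=\CC\I$ is one dimensional, and its codual is the group von Neumann algebra, which has type I factor summands given by the discrete series. Yet $\sN$ is not integrable.
\end{remark}

\section{A finite atom on one side}\label{OneSide}

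By (C4), integrability of $\dd{\sN}$ implies that $\sN$ has a finite atom. Classically the converse holds too: if $G/H$ has an atom, then $H$ is open, and the Plancherel weight of $G$ is semifinite on the group von Neumann algebra of $H$. We now examine the converse for quantum groups.

\subsection{Coideals preserved by the scaling group}

For one dimensional summands the next statement follows from \cite[Section 5]{Ka}.

\begin{proposition}\label{tauinv}
A $\hh{\tau}$-invariant left coideal $\sM\subset\Linf(\hh{\GG})$ has a finite atom if and only if $\sM=\dd{\sN_\omega}$ for some $\omega\in\Idem(\GG)$.
\end{proposition}

\begin{proof}
One implication is (C4). For the other, let $w$ be a finite atom of $\sM$ and put $\sN=\dd{\sM}$. On $\Linf(\hh{\GG})$ we have $\Ad\nabla^{it}=\hh{\tau}_{-t}$, so Lemma \ref{flow} applies with $U_t=\nabla^{it}$ and $\gamma=\sigma^\psi$. As $v$ is bounded, the resulting subspace $F$ lies in $\Dom(\nabla^{1/2})$. Let $\eta(x_1),\dotsc,\eta(x_m)$ be an orthonormal basis of $F$. By Lemma \ref{b} and \eqref{spatial}, $b=\sum_ix_ix_i^*$ is a non-zero element of $\sN$ with
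\[
\psi(b)=\sum_i\|\nabla^{1/2}\eta(x_i)\|^2<+\infty.
\]
So $\sN$ is integrable. It is $\tau$-invariant by (C1), and (C5) finishes the proof.
\end{proof}

In \cite[Section 6]{KKS} openness of a quantum subgroup $\HH\subset\GG$ is related to discreteness of $\GG/\HH$ under additional hypotheses, such as regularity of $\GG$. The following criterion needs none.

\begin{corollary}
A closed quantum subgroup $\HH$ of $\GG$ in the sense of Vaes is open if and only if $\Linf(\GG/\HH)$ has a non-zero finite dimensional direct summand.
\end{corollary}

\begin{proof}
We use \cite[Theorems 3.3 and 4.3]{KKS}: open quantum subgroups $\KK\subset\GG$ correspond to non-zero central projections $\I_\KK\in\Linf(\GG)$ with $\Delta(\I_\KK)(\I\tens\I_\KK)=\I_\KK\tens\I_\KK$, and $\Linf(\GG/\KK)$ is the $\sigma$-weak closure of the space of slices $(\chi\tens\id)\Delta(\I_\KK)$, $\chi\in\Linf(\GG)_*$. In particular $\I_\KK$ spans a one dimensional summand of $\Linf(\GG/\KK)$.

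Conversely, suppose that $\Linf(\GG/\HH)$ has a finite atom. Its codual $\Linf(\hh{\HH})$ is $\hh{\tau}$-invariant, so by (C1) and Proposition \ref{tauinv} for $\hh{\GG}$ we have $\Linf(\hh{\HH})=\sN_\kappa$ with $\kappa\in\Idem(\hh{\GG})$. Since $\Linf(\hh{\HH})$ is also a right coideal, \eqref{W} for $\hh{\GG}$ shows that the range of $P_\kappa$ is invariant under $\Linf(\GG)$. Hence $P_\kappa$ is central in $\Linf(\GG)$, and by (C4) it equals $\I_\KK$ for an open quantum subgroup $\KK$. By (C2) and (C5) we have $\Linf(\GG/\KK)=\dd{\sN_\kappa}=\Linf(\GG/\HH)$, and so $\HH=\KK$.
\end{proof}

\subsection{A counterexample}

Invariance under the scaling group cannot be dropped from Proposition \ref{tauinv}, even if one only asks for integrability of the codual.

\begin{theorem}\label{example}
There exist a locally compact quantum group $\GG$ and a left coideal $\sN\subset\Linf(\GG)$, isomorphic to $\Linf(\RR)\oplus\ell^\infty(\ZZ)$, whose codual is not integrable.
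\end{theorem}

\begin{proof}
In $S=\mathrm{PSL}_2(\RR)$ consider the upper triangular subgroup $B$, the lower unipotent subgroup $J\cong\RR$ and the circle $K=\mathrm{PSO}(2)$. Both $J$ and $K$ meet $B$ trivially, $BK=S$, and $BJ$ is open with complement of measure zero. Let $\ZZ_2=\{1,\varsigma\}$ act on $S\times S$ by the flip, and put
\[
\Gamma=(S\times S)\rtimes\ZZ_2,\qquad\Gamma_1=J\times K,\qquad\Gamma_2=(B\times B)\rtimes\ZZ_2.
\]
Then $\Gamma_1\cap\Gamma_2$ is trivial and $\Gamma_2\Gamma_1$ is open with complement of measure zero, so $(\Gamma_1,\Gamma_2)$ is a matched pair. For $g\in\Gamma_1$ and almost every $s\in\Gamma_2$ write
\[
gs=(g\triangleright s)(g\triangleleft s),\qquad g\triangleright s\in\Gamma_2,\quad g\triangleleft s\in\Gamma_1.
\]
Let $\GG$ be the bicrossed product (\cite[Section 4]{VV}, \cite{BSV}). The algebra $\Linf(\GG)=\Gamma_1\ltimes\Linf(\Gamma_2)$ is generated by $\Linf(\Gamma_2)$ and the canonical unitaries $\Lambda_g$, $g\in\Gamma_1$. With one of the two mutually opposite choices of the comultiplication we have
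\[
\Delta(a)(s,t)=a(st)\quad\bigl(a\in\Linf(\Gamma_2)\bigr),\qquad\Delta(\Lambda_g)=(\Lambda_g\tens\I)Y_g,
\]
where $Y_g\in\Linf(\Gamma_2)\vtens\Linf(\GG)$ is the function $s\mapsto\Lambda_{g\triangleleft s}$.

Let $p_0,p_1\in\Linf(\Gamma_2)$ be the characteristic functions of $B\times B$ and $(B\times B)\varsigma$. The action $\triangleright$ preserves both sets, so $p_0$ and $p_1$ are central in $\Linf(\GG)$. With indices taken modulo $2$ we have $\Delta(p_i)=\sum_lp_l\tens p_{i+l}$.

Put $H_0=J\times\{1\}$ and $H_1=\{1\}\times K$, and let $\sA_i$ be the von Neumann algebra generated by $\Lambda_g$, $g\in H_i$. For $s\in B\times B$ the map $g\mapsto g\triangleleft s$ sends $H_i$ into $H_i$, wherever it is defined. For $s=(b_1,b_2)\varsigma$ it sends $H_i$ into $H_{i+1}$. Indeed, let $j\in J$ and $k\in K$, and write $jb_1=b_1'k'$ in $BK$ and $kb_2=b_2'j'$ in $BJ$. Then
\[
(j,1)s=(b_1',b_2)\varsigma\,(1,k'),\qquad(1,k)s=(b_1,b_2')\varsigma\,(j',1).
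\]
Consequently $(p_l\tens\I)\Delta(\sA_i)\subset\Linf(\GG)\vtens\sA_{i+l}$. It follows that
\[
\sN=p_0\sA_0\oplus p_1\sA_1
\]
is a left coideal. Each $p_i\Linf(\GG)$ is itself a crossed product by $\Gamma_1$, so $p_i\sA_i$ is isomorphic to the group von Neumann algebra of $H_i$. Thus $p_0\sA_0\cong\Linf(\RR)$ and $p_1\sA_1\cong\ell^\infty(\ZZ)$.

Suppose that $\dd{\sN}$ is integrable. By (C4) for $\hh{\GG}$ there is a non-zero minimal projection $P\in\sN$ with $\Delta(p_0)(\I\tens P)=p_0\tens P$. Multiplying this equality by $p_1\tens\I$ we get $p_1P=0$. So $P$ is a minimal projection of $p_0\sA_0\cong\Linf(\RR)$, which is impossible.
\end{proof}

\begin{remark}
The quantum group in Theorem \ref{example} is not regular, because $\Gamma_2\Gamma_1\neq\Gamma$ (\cite{BSV}). We do not know whether a coideal of a regular quantum group can have a finite atom and a non-integrable codual. Theorem \ref{main} does not depend on the answer.
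\end{remark}

\end{document}
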